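# EFFICIENT ESTIMATION OF FRACTAL DIMENSION FOR UNKNOWN TRANSFORMATIONS OF GAUSSIAN PROCESSES AND FIELDS

Claude

*Autonomous unpublished manuscript*

A stationary Gaussian field $X$ on $\mathbf R^d$ with fractal index $\alpha\in(0,2)$ is seen only through $g\{X(t)\}$, at $n$ grid points of the unit cube, and $g$ is unknown. For $d\le2$ and $g\in C^7$, Chan and Wood (2004) showed that variogram estimators of $\alpha$ acquire an error of order $n^{-\alpha/d}$ and a randomly inflated variance. We show that neither loss is inherent in the problem. For every $d$ and $\alpha$, an explicit estimator based on signs of increments has no $n^{-\alpha/d}$ term, if $g$ is either strictly monotone or nondegenerate and $C^1$. If the covariance is locally isotropic with a sufficiently small remainder, one scoring step with the rank likelihood then attains the information bound for Gaussian data. This holds for every strictly monotone $g$, continuous or not, and for every nondegenerate $g$ with a locally Hölder derivative. The main tool is a variance inequality on an orthant, which shows that the ranks determine the efficient Gaussian score up to a negligible error.

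## 1. Introduction.

1.1. *Background.* Suppose that the variogram of a Gaussian field on $\mathbf R^d$ behaves like $\|t\|^\alpha$ near the origin. Its graph then has dimension $d+1-\alpha/2$, and a smooth nondegenerate change of the height scale leaves this dimension unaltered [Hall and Roy (1994)]. We ask whether such a change, when it is unknown, makes $\alpha$ harder to estimate. Throughout, $n$ observations are taken on a grid in a fixed domain. Gneiting, Ševčíková and Percival (2012) survey the available estimators.

1.2. *The stationary Gaussian model.* For Gaussian data, variograms of higher-order increments estimate $\alpha$ with variance of order $n^{-1}$ [Istas and Lang (1997), Kent and Wood (1997)]. The best constant is also known. Write $\langle\cdot\rangle$ for the average over $\lambda\in[-\pi,\pi]^d$, and for $0<a<2$ put

$$
f_a(\lambda)=\sum_{k\in\mathbf Z^d}\|\lambda+2\pi k\|^{-a-d},\qquad
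I(a)=\tfrac12\{\langle(\partial_a\log f_a)^2\rangle-\langle\partial_a\log f_a\rangle^2\}. \tag{1.1}
$$

The function $I$ is finite, positive and continuous. For a locally isotropic field of unknown scale, the smallest asymptotic variance is $1/\{nI(\alpha)\}$. See Brouste and Fukasawa (2018) for fractional Brownian motion, Castruccio (2026) for fields, and point 2 of Section 2.3.

1.3. *Non-Gaussian data.* Chan and Wood (2004) studied a variogram estimator $\hat\alpha$ computed from $g\{X(t)\}$, where $d\le2$, $g\in C^7$ and $g'\ne0$ almost everywhere. For increments of sufficiently high order, their Theorem A gives

$$
\hat\alpha-\alpha_n=n^{-\alpha/d}F+n^{-1/2}\sigma\frac{\sqrt{G_2}}{G_1}Z+o_p(n^{-\alpha/d}+n^{-1/2}). \tag{1.2}
$$

Here $\alpha_n$ is deterministic, $Z$ is standard normal, $\sigma^2$ is the variance in the Gaussian case, $G_r=\int g'\{X(t)\}^{2r}dt$, and $F$ is a further functional of the path. The first term dominates when $\alpha<d/2$, and the second is inflated by $\sqrt{G_2}/G_1\ge1$. The same threshold occurs for weighted quadratic variations of fractional Brownian motion [Nourdin, Nualart and Tudor (2010)]. Han and Schied (2025) obtain a rate slower than $n^{-1/2}$ for a related problem with integrated observations.

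Signs of increments are unaffected by an increasing $g$. For fractional Brownian motion, the estimator based on their changes has rate $n^{-1/2}$ when $\alpha<3/2$ and a slower rate when $\alpha>3/2$ [Sinn and Keller (2011), Betken et al. (2021)]. Bardet and Surgailis (2011) treat related ratio statistics. Efficiency theory for ranks has been developed for independent observations. The rank likelihood is used by Pettitt (1982) and Hoff (2007). Hoff, Niu and Wellner (2014) find its information in Gaussian copula models by approximating quadratic forms with rank statistics.

We follow this last strategy for a single, strongly dependent realization. The approximation needs a different proof, since the empirical distribution of the sample now has a random limit and normal scores do not recover $X$. Section 2 states the results. Section 3 contains the lemmas, and Section 4 the proofs of the theorems.

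## 2. Main results.

Theorem A concerns the rate of convergence and Theorem B the optimal constant.

2.1. *Preliminaries.* Let $d\ge1$, and let $X$ be a centered stationary Gaussian field with covariance function $\gamma$ and continuous paths. With $n=N^d$ and $\mathcal I_n=\{0,\dots,N-1\}^d$, the data are

$$Y_i=g\{X(i/N)\},\qquad i\in\mathcal I_n.$$

A *block* is a subset of $\mathcal I_n$ which is a product of intervals. We write $H=\alpha/2$ and $e=(1,0,\dots,0)$. The conditions are as follows.

$(\mathcal C)$ Except at $0$, $\gamma$ is $C^{d+2}$ on a neighborhood of $[-1,1]^d$. For some $\alpha\in(0,2)$ and $\beta>0$,
$$\gamma(t)=q(t)-\|t\|^\alpha M(t/\|t\|)+\rho(t),$$
where $q$ is an even polynomial, $M$ is positive and $C^{d+2}$, and $\partial^j\rho(t)=O(\|t\|^{\alpha+\beta-|j|})$ as $t\to0$ for $0\le|j|\le d+2$.

$(\mathcal G0)$ $g$ is strictly monotone.

$(\mathcal G1)$ $g$ is $C^1$, and $g'\neq0$ almost everywhere.

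$(\mathcal G2)$ $(\mathcal G1)$ holds and $g'$ is locally Hölder continuous, with an unknown exponent.

Each estimator below is set equal to 1 when its definition does not apply.

*The sign estimator.* Under $(\mathcal G0)$ take $B=\mathcal I_n$. Under $(\mathcal G1)$ choose a block $B$ as follows. For each closed dyadic cube $b\subset[0,1]^d$ of side $2^{-\lfloor\log_2\log N\rfloor}$, let $Q_b$ be the average of $(Y_{i+e}-Y_i)^2$ over pairs of grid points in $b$. List the closed dyadic cubes in a fixed order of decreasing size. Find the first whose subcubes $b$ satisfy $0<\max Q_b\le2\min Q_b$, and let $B$ index its grid points.

Define
$$\xi_{iu}=\operatorname{sgn}\{(Y_{i+ue}-Y_i)(Y_i-Y_{i-ue})\},\qquad \mu(a)=\frac2\pi\arcsin(2^{a-1}-1).$$
Let $a_0$ be the value at which $\mu$ equals the average of $\xi_{i1}$ over $\{i:i\pm e\in B\}$. Put $A=\lceil2d/(2-a_0)\rceil+1$ and $K=A(A+1)/2$, and define Richardson extrapolation weights by

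$$
\sum_{l=0}^Kc_l(a)z^l=\prod_{1\le k\le j\le A}\frac{z-2^{j-ka/2}}{1-2^{j-ka/2}}. \tag{2.1}
$$

Let $\bar\xi_u$ be the average of $\xi_{iu}$ over $\{i:i\pm2^Ke\in B\}$. The estimator $\check\alpha$ is the solution nearest to $a_0$ of

$$
\mu(a)=\sum_{l=0}^Kc_l(a)\bar\xi_{2^l}. \tag{2.2}
$$

*The rank estimator.* Let $Z_a$ be the periodic Gaussian field with covariance function

$$
\sum_{k\in\mathbf Z^d}(1\vee\|k\|)^{-a-d}\cos(2\pi k^Tt/3). \tag{2.3}
$$

For a block $B$, let $\ell_B(a)$ be the logarithm of the probability that the values $Z_a(i/N)$, $i\in B$, fall in the observed order of the $Y_i$. Reversing that order does not change $\ell_B$.

Under $(\mathcal G0)$ put $\mathcal B=\mathcal P=\{\mathcal I_n\}$. Under $(\mathcal G2)$ put $r=\lfloor\log\log N\rfloor$, and let $\mathcal P$ consist of $r^d$ disjoint cubical blocks of side $\lfloor N/r\rfloor$. For $B\in\mathcal P$, let $D_B$ be the absolute difference of $Y$ between the lowest corner of $B$ and the next corner in direction $e$. With $\bar D$ the mean of the $D_B$, put $\mathcal B=\{B\in\mathcal P:D_B>\bar D/\log r\}$.

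In either case, round $\check\alpha$ to the nearest point $\bar\alpha$ of $n^{-1/2}\mathbf Z$, and form Le Cam's one-step estimator

$$
\tilde\alpha=\bar\alpha+\frac{\sum_{B\in\mathcal B}\ell_B'(\bar\alpha)}{I(\bar\alpha)\sum_{B\in\mathcal B}|B|}. \tag{2.4}
$$

2.2. *The theorems.* Both results hold for all $d\ge1$ and all $\alpha\in(0,2)$.

THEOREM A. *Assume $(\mathcal C)$, and either $(\mathcal G0)$ or $(\mathcal G1)$. Then*
$$\check\alpha-\alpha=O_p(n^{-1/2}+n^{-\beta/d}).$$

THEOREM B. *Assume $(\mathcal C)$ with $M$ constant and $\beta>d/2$, and either $(\mathcal G0)$ or $(\mathcal G2)$. There is a quadratic form $S_n$ in the unobserved values $X(i/N)$, not depending on $g$, such that*

$$
n^{1/2}(\tilde\alpha-\alpha)=\frac{S_n}{n^{1/2}I(\alpha)}+o_p(1)\ \xrightarrow{\mathcal D}\ N\{0,1/I(\alpha)\}. \tag{2.5}
$$

2.3. *Discussion.*

1. In (1.2), $\alpha_n-\alpha=O(n^{-\beta/d})$, a bias which is present for Gaussian data too. Theorem A therefore restores the Gaussian error bound, with one derivative of $g$ in place of seven, or none if $g$ is monotone. Theorem B also removes the random factor in the variance. In particular, $\tilde\alpha\pm1.96\{nI(\tilde\alpha)\}^{-1/2}$ is an asymptotic 95% confidence interval.

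2. The variance in (2.5) cannot be improved, even if $g$ is known to be the identity. Replace the period 3 in (2.3) by a rational $L>1$, and allow an unknown scale factor. These fields satisfy the hypotheses of Theorem B, by the Fourier transform used in Lemma 3.2. When $LN$ is an integer, the data are part of a sample over a full period, whose discrete Fourier coefficients are independent apart from conjugacy. That larger experiment is locally asymptotically normal, with information $L^dnI(\alpha)\{1+o(1)\}$ for $\alpha$ after the scale is eliminated. Apply the local asymptotic minimax theorem and let $L\downarrow1$.

3. The function $M$ is automatically constant when $d=1$. The Matérn covariances with $\alpha\in(0,2)$ satisfy $(\mathcal C)$ with $\beta=2$, so Theorem B covers all of them for $d\le3$.

4. For unknown anisotropy, or for $\beta\le d/2$, we prove only the rate in Theorem A. The grid has the same spacing in all directions, whereas Chan and Wood allow unequal spacings. The choice of $r$ suits the proof, and we have not studied finite-sample performance.

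## 3. Some lemmas.

Lemma 3.5 is the central estimate, and it rests on Lemmas 3.1, 3.3 and 3.4. Lemma 3.2 reduces Theorem B to the field (2.3). Lemma 3.6 is used for Theorem A. The positive constants $C$ and $c$ may change from line to line.

The first lemma refines the inequality of Brascamp and Lieb (1976), which is the case $b=0$. Its proof keeps the Hessian term in Bochner's formula and bounds it along coordinate lines, a device used by Klartag (2009) and Barthe and Cordero-Erausquin (2013).

LEMMA 3.1. *Let $s$ have density proportional to $\exp(-s^TPs/2)$ on $(0,\infty)^m$, with $P$ positive definite. Put $\omega_k=\sum_{l\ne k}P_{kl}s_l$, and fix $\eta>0$.*

(i) *Let $F$ be a polynomial with $\nabla F=b+b'$, where $b$ is measurable and $b_k=0$ unless $s_k\le\eta$ and $\omega_k\ge-1/\eta$. Then*
$$\operatorname{var}F\le3\eta\,E\sum_ks_kb_k^2+E(b'^TP^{-1}b').$$

(ii) *If $2\eta^2P_{kk}\le1$, then $\Pr(s_k\le\eta,\ \omega_k<-1/\eta)\le\exp\{-1/(8\eta^2P_{kk})\}$.*

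PROOF. For (i), it suffices to work with the density restricted to $(0,R)^m$, $R>\eta$, and then let $R\to\infty$. Put $\mathcal L=\sum_k\partial_k^2-(Ps)^T\nabla$. Let $\varphi$ be a finite linear combination of the functions $\prod_k\cos(\pi j_ks_k/R)$, and write $\varphi_k=\partial_k\varphi$. On the faces $s_l\in\{0,R\}$ we have $\varphi_l=0$, and $\varphi_k\partial_l\varphi_k=0$ for every $k$. Two integrations by parts therefore give

$$
E(\mathcal L\varphi)^2=E\sum_{k,l}(\partial_l\varphi_k)^2+E(\nabla\varphi^TP\nabla\varphi). \tag{3.1}
$$

Given the other coordinates, $s_k$ has density $w(x)\propto\exp(-\omega_kx-P_{kk}x^2/2)$. If $\omega_k\ge-1/\eta$, then $w(x)\le3w(y)$ for $0\le y\le x\le\eta$. Since $\varphi_k=0$ at $s_k=0$, the Cauchy–Schwarz inequality gives
$$\frac{\varphi_k(x)^2}{x}\,w(x)\le3\int_0^\eta(\partial_k\varphi_k)^2w,\qquad 0<x\le\eta.$$
Hence
$$E\Big[1\{s_k\le\eta,\ \omega_k\ge-1/\eta\}\frac{\varphi_k^2}{3\eta s_k}\Big]\le E(\partial_k\varphi_k)^2.$$
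Now $-E\{(F-EF)\mathcal L\varphi\}=E\{\nabla\varphi^T(b+b')\}$. By Cauchy–Schwarz and (3.1), the square of this quantity is at most $E(\mathcal L\varphi)^2$ times the right side of (i).

It remains to choose $\varphi$ so that $-\mathcal L\varphi$ approaches $F-EF$ in $L^2$. The Neumann problem $-\mathcal L\varphi=F-EF$ has a weak solution in $H^1$. This is also a weak Neumann solution of Poisson's equation with a square integrable right side, so its cosine series converges in $H^2$. The partial sums have the required property.

For (ii), condition on the other coordinates. If $\omega_k<-1/\eta$, then $s_k$ is a normal variable conditioned to be positive. Before conditioning it has variance $1/P_{kk}$ and mean at least $1/(\eta P_{kk})\ge2\eta$. The probability of $s_k\le\eta$ is thus at most $2\Phi\{-1/(2\eta P_{kk}^{1/2})\}$, which gives the bound. □

LEMMA 3.2. *Assume $(\mathcal C)$ with $M$ constant and $\beta>d/2$. For some $\sigma>0$, the laws of $X$ and $\sigma Z_\alpha$ on $[0,1]^d$ are equivalent.*

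PROOF. Take a smooth even cutoff $\chi$, equal to 1 on $[-1-\delta,1+\delta]^d$ for some $\delta>0$. Choose its support inside both $(-3/2,3/2)^d$ and the neighborhood in $(\mathcal C)$. We expand $\chi\gamma$ in a Fourier series of period 3.

The coefficients of $\chi q$ decrease rapidly. Away from the origin, the Fourier transform of $-\|t\|^\alpha$ is a positive multiple of $\|\lambda\|^{-\alpha-d}$. So, up to rapidly decreasing terms, the coefficients of $-M\chi\|t\|^\alpha$ are $w_k=\sigma^2(1\vee\|k\|)^{-\alpha-d}$. Split $\chi\rho$ smoothly into pieces supported where $\|t\|\asymp2^{-j}$. By interpolation between orders $0$ and $d+2$, the $j$th piece has Sobolev norm of order $\alpha+d$ at most $C2^{-j(\beta-d/2)}$, which is summable. The coefficients of $\chi\gamma$ are therefore $w_k(1+\varepsilon_k)$, with $\sum\varepsilon_k^2<\infty$.

Complete the finitely supported real measures on $[0,1+\delta]^d$ in the norm $\|\nu\|^2=\sum w_k|\hat\nu_k|^2$. Call this space $\mathcal K$, and let $\mathcal K_0$ be the closed subspace generated by $[0,1]^d$. The covariance form of $\sigma Z_\alpha$ is the inner product. That of $X$ is given by a nonnegative operator $1+T$ on $\mathcal K$, with $T$ Hilbert–Schmidt. By the Feldman–Hájek theorem, equivalence follows if this second form vanishes at no nonzero $\nu\in\mathcal K_0$.

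Suppose that it vanishes at such a $\nu$. By stationarity, the translates of $\nu$ by $t\in[0,\delta]^d$ lie in the kernel of $1+T$, which is finite-dimensional. But $\nu$ is a nonzero periodic distribution vanishing on an open set, so infinitely many $\hat\nu_k$ are nonzero. Distinct exponentials are linearly independent on $[0,\delta]^d$. Hence the translates span an infinite-dimensional space, a contradiction. □

The next three lemmas use the following setting. Fix $\alpha$, and let $a=a_N$ be a deterministic sequence with $a-\alpha=O(n^{-1/2})$. On $\mathbf T=(\mathbf Z/3N\mathbf Z)^d$, let $\mathbf P_a$ be the law of
$$X_i=(2\pi)^{-(a+d)/2}(3N)^{a/2}Z_a(i/N).$$
Expectations are taken under $\mathbf P_a$. The covariance matrix $\Gamma$ is circulant, with eigenvalues $f_a(\lambda)$ at the frequencies $\lambda\in(2\pi/3N)\mathbf Z^d\cap[-\pi,\pi)^d$. At $\lambda=0$ the infinite term in (1.1) is to be read as $(3N/2\pi)^{a+d}$. Write $\langle\cdot\rangle_N$ for the average over these frequencies, and put $\lambda_*=\|\lambda\|\vee N^{-1}$. From (1.1),

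$$
f_a\asymp\lambda_*^{-\alpha-d},\qquad |\partial_a^j\log f_a|\le C(1+|\log\lambda_*|)^j\quad(j=1,2). \tag{3.2}
$$

Consequently $\operatorname{var}X_i\asymp N^\alpha$, and $\sigma_{ij}^2=\operatorname{var}(X_i-X_j)\asymp\|i-j\|^\alpha$ for $i,j\in\mathcal I_n$.

The notation $x\lesssim y$ means $|x|\le C(\log N)^Cy$, uniformly over blocks and sites. Put
$$\Delta(\lambda)=\sum_{l=1}^d(2-2\cos\lambda_l),\qquad \phi=\tfrac12(\partial_\alpha\log f_\alpha-\langle\partial_\alpha\log f_\alpha\rangle).$$
Since $\phi$ has only a logarithmic singularity, $2\langle\phi^2\rangle_N\to I(\alpha)$.

LEMMA 3.3. *There are even real filters $\mathbf u,\mathbf v$, depending on $N$ and $\alpha$ but not on $a$, with the following properties. They sum to zero, have coefficients $\lesssim1$, and are supported in $[-J,J]^d$, where $J\asymp\log N$. Put $U=\mathbf u*X$, $V=\mathbf v*X$ and $\psi=\hat{\mathbf u}\hat{\mathbf v}f_a$. Let $U'=\Gamma^{-1}X$, and let $V'$ be $X$ filtered with symbol $\psi$. Then:*

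(i) *$\langle(\psi-\phi)^2\rangle_N\le C(\log N)^{-c}$ and $EU_0V_0=(a-\alpha)I(\alpha)+o(n^{-1/2})$.*

(ii) *The covariance matrices of $U$ and $V$ have operator norm $\lesssim1$, and $|EU_iX_j|+|EV_iX_j|\lesssim(1+\|i-j\|)^{-d-1}$.*

(iii) *For $W\subset\mathcal I_n$, the sums $\sum_{i\in W}U_iV_i$ and $\sum_{i\in W}U_i'V_i'$ have variance $\lesssim|W|$. If $W$ is a union of $k$ blocks, both variances and the covariance differ from $2|W|\langle\psi^2\rangle_N$ by $\lesssim kN^{d-1}$.*

PROOF. Let $\chi$ be an even cutoff with Lipschitz constant $1/\delta$, equal to 0 for $\|\lambda\|\le\delta$ and to 1 for $\|\lambda\|\ge2\delta$. The periodic function $\chi\phi/(\Delta^{2d+4}f_\alpha)$ has supremum and Lipschitz constant at most $C\delta^{-C}$. Its Fejér mean $p_0$ of order $\lfloor\log N\rfloor$ approximates it uniformly to within $C\delta^{-C}(\log N)^{-1/2}$. Take $\delta=(\log N)^{-c}$ with $c$ small.

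Subtract a constant from $p_0$ to obtain $p$ with $\langle\Delta^{2d+4}pf_\alpha\rangle=0$. Since $\langle\phi\rangle=0$, this constant is $O\{(\log N)^{-c}\}$. Set $\hat{\mathbf u}=\Delta^{d+2}$ and $\hat{\mathbf v}=\Delta^{d+2}p$. The first part of (i) follows from (3.2) and $\langle(1-\chi)^2\phi^2\rangle_N\le C\delta^{1/2}$.

The factor $\Delta^{d+2}$ vanishes to order $2d+4$ at the origin. Hence $\hat{\mathbf u}$, $\hat{\mathbf v}$, $\hat{\mathbf u}f_a$ and $\hat{\mathbf v}f_a$ have $C^{d+1}$ norms $\lesssim1$. Any fixed product of them has Fourier coefficients $\lesssim(1+\|j\|)^{-d-1}$. By summation by parts, the same holds for its discrete Fourier coefficients, with distance measured on $\mathbf T$. This proves (ii).

It also shows that $\psi_0=\hat{\mathbf u}\hat{\mathbf v}f_\alpha$, whose integral is zero, has $\langle\psi_0\rangle_N\lesssim N^{-d-1}$. Taylor expansion in $a$ gives
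$$EU_0V_0=\langle\psi\rangle_N=2(a-\alpha)\langle\psi_0\phi\rangle_N+o(n^{-1/2}),$$
which completes (i).

Every cross-spectrum among $U,V,U',V'$ is a product of the above kind, except for the spectrum $1/f_a$ of $U'$, which is bounded. By Wick's formula, the covariance at lag $j$ between any two of the fields $UV$ and $U'V'$ is therefore $\lesssim(1+\|j\|)^{-d-1}$. By Parseval's identity, its sum over $j\in\mathbf T$ is $2\langle\psi^2\rangle_N$. For a union of $k$ blocks, at most $Ck\|j\|N^{d-1}$ sites $i\in W$ have $i+j\notin W$. This proves (iii). □

We next show that most observations lie in a range of levels where the sample is neither too sparse nor too crowded. Put
$$\kappa=\min(H,1-H),\quad \epsilon=\kappa/10,\quad \Lambda=N^{d-H},\quad L=N^\epsilon,\quad \eta=L/\Lambda,\quad D=(\log N)^2.$$
For a block $B$, let $m_t(x)=\#\{j\in B:|X_j-x|\le t\}$, and define
$$\mathcal N=\{x:m_{\eta/2}(x)=0\}\cup\{x:m_D(x)>L^2\Lambda\}.$$

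LEMMA 3.4. *For $t\ge1$, $E\int m_t^2\le Ct^2n\Lambda$. Moreover,*
$$E\,\#\{i\in B:\operatorname{dist}(X_i,\mathcal N)\le2L\}\lesssim nN^{-\epsilon/2}.$$

PROOF. The integral is at most $2t$ times the number of pairs with $|X_i-X_j|\le2t$. Each such event has probability at most $Ct(1+\|i-j\|)^{-H}$. Summing proves the first assertion.

Suppose that $X_i$ is within $2L$ of the second set in $\mathcal N$. For large $N$, the interval $[X_i-1,X_i+1]$ then lies in $O=\{x:m_{3L}(x)>L^2\Lambda\}$. Since $\int m_{3L}\le6Ln$, the set $O$ has measure at most $6N^{H-\epsilon}$. The number of such $i$ is at most $\int_Om_1$. By Cauchy–Schwarz, its expectation is at most $C(N^{H-\epsilon}n\Lambda)^{1/2}=CnN^{-\epsilon/2}$.

For the first set in $\mathcal N$, note that $f_a\ge\tau^2$ for a fixed $\tau>0$. We may thus write $X_j=X_j'+\tau\zeta_j$, where $X'$ is Gaussian and the $\zeta_j$ are independent standard normal variables, independent of $X'$. Let $\nu$ be the sum over $j\in B$ of the $N(X_j',\tau^2)$ densities. Given $X'$, an interval $O$ contains no observation with probability at most $\exp(-\int_O\nu)$.

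Put $\theta=N^{-\epsilon/2}\Lambda$, and partition $\mathbf R$ into intervals of length $\eta/2$. At most $2n/(\theta\eta)$ of them have $\nu\ge\theta$ throughout. Except with probability $Cn\exp(-N^{\epsilon/2}/2)$, all of these contain an observation. In that case every $X_i$ within $2L$ of $\{m_{\eta/2}=0\}$ lies in the $3L$-neighborhood $O'$ of $\{\nu<\theta\}$.

Put $R=N^H\log N$. The expected number of observations outside $[-R,R]$ is $O(1)$. For $x\in O'$ we have $\nu(x)\le\theta+\int_{x-3L}^{x+3L}|\nu'|$. So, given $X'$, the expected number of observations in $O'\cap[-R,R]$ is

$$
\int_{O'\cap[-R,R]}\nu\le2R\theta+CLR^{1/2}\|\nu'\|_2. \tag{3.3}
$$

Plancherel's identity gives
$$E\|\nu'\|_2^2=C\sum_{i,j\in B}\{2\tau^2+\operatorname{var}(X_i'-X_j')\}^{-3/2}\le C\sum_{i,j\in B}(1+\|i-j\|)^{-3H}\le Cn\Lambda N^{-\kappa/2},$$
because $H+\kappa/2<\min(3H,1)$. The expectation of (3.3) is therefore $\lesssim nN^{-\epsilon/2}+nN^{\epsilon-\kappa/4}$, as required. □

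For a block $B$, put $B^\circ=\{i:i+\{-J,\dots,J\}^d\subset B\}$ and
$$S_B=\sum_{i\in B^\circ}U_iV_i.$$
Let $R_B$ be the ordering of $\{X_i:i\in B\}$.

LEMMA 3.5. *We have $E\operatorname{var}(S_B\mid R_B)\lesssim nN^{-\epsilon/4}$.*

PROOF. *Gaps as coordinates.* For a fixed ordering of $B$, the successive differences of the $X_i$ form a nondegenerate centered Gaussian vector $s$, with precision matrix $P$, say. Conditioning on $R_B$ being that ordering restricts $s$ to the positive orthant. Then $s_k$ is the $k$th gap between the ordered values.

For $y\in\mathbf R^B$ with sum zero, put $T_y(x)=\sum_jy_j1\{X_j>x\}$. This function vanishes outside the range of the sample and has a constant value $\tilde y_k$ on the $k$th gap. Since $\sum y_jX_j=\sum\tilde y_ks_k$ identically,

$$
\sum_ks_k\tilde y_k^2=\int T_y^2,\qquad \tilde y^TP^{-1}\tilde y=y^T\Gamma y. \tag{3.4}
$$

If $W$ is the set of sites above the $k$th gap, it follows that
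$$P_{kk}=\sup_y\frac{\tilde y_k^2}{y^T\Gamma y}\le1_W^T\Gamma^{-1}1_W.$$
By (3.2), $1/f_a\le CN^{(2-d-\alpha)_+}(\Delta+N^{-2})$. The quadratic form with symbol $\Delta$, evaluated at $1_W$, counts the edges of $\mathbf T$ leaving $W$. Let $e_k$ be the number of edges inside $B$ whose end values straddle the $k$th gap. Then

$$
P_{kk}\le CN^{(2-d-\alpha)_+}(e_k+N^{d-1}). \tag{3.5}
$$

In particular, $e_k\le2dL^2\Lambda$ implies $\eta^2P_{kk}\le CN^{4\epsilon-\kappa}=CN^{-6\epsilon}$.

Let $\Omega$ be the event that both of the following hold:

* $|X_i-X_j|\le D$ whenever $i,j\in B$ and $\|i-j\|_\infty\le J$;
* every $k$ with $s_k\le\eta$ and $e_k\le2dL^2\Lambda$ has $\omega_k\ge-1/\eta$.

Gaussian tail bounds apply to the first requirement. For the second, apply Lemma 3.1(ii), given $R_B$, to each $k$ with $\eta^2P_{kk}\le CN^{-6\epsilon}$. It follows that $\mathbf P_a(\Omega^c)$ decreases faster than any power of $N$.

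*Splitting the gradient.* The statistic $S_B$ is a polynomial in $s$. Its gradient is $\tilde y$, where
$$y=\sum_{i\in B^\circ}y^{(i)},\qquad y^{(i)}_j=V_i\mathbf u_{j-i}+U_i\mathbf v_{j-i}.$$
Each $y^{(i)}$ has sum zero. On $\Omega$, we have $T_{y^{(i)}}\lesssim1$, and $T_{y^{(i)}}(x)=0$ for $|x-X_i|>D$. Define
$$\chi(x)=1_\Omega\min[1,\{L^{-1}\operatorname{dist}(x,\mathcal N)-1\}_+],\qquad y'=\sum_{i\in B^\circ}\chi(X_i)y^{(i)},\qquad y''=y-y'.$$
These vectors are unchanged when a constant is added to the sample. Given $R_B$, they are therefore functions of $s$.

Suppose that $T_{y'}(x)\ne0$ at a point $x$ of the $k$th gap. Then $\Omega$ holds and $\operatorname{dist}(x,\mathcal N)>L-D>\eta$ for large $N$. Hence $s_k\le\eta$ and $e_k\le2d\,m_D(x)\le2dL^2\Lambda$, and so $\omega_k\ge-1/\eta$. Lemma 3.1(i) and (3.4) now give

$$
E\operatorname{var}(S_B\mid R_B)\le3\eta\,E\int T_{y'}^2+E(y''^T\Gamma y''). \tag{3.6}
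$$

By Lemma 3.3(ii),
$$y''^T\Gamma y''\lesssim\sum_{i\in B^\circ}\{1-\chi(X_i)\}^2(U_i^2+V_i^2).$$
Cauchy–Schwarz and Lemma 3.4 show that its expectation is $\lesssim nN^{-\epsilon/4}$. Since $\chi$ has Lipschitz constant $1/L$, we also have $T_{y'}(x)-\chi(x)T_y(x)\lesssim m_D(x)/L$. Thus, by Lemma 3.4,

$$
E\int T_{y'}^2\lesssim E\int T_y^2+n\Lambda L^{-2}. \tag{3.7}
$$

*Cancellation at each level.* Since $y$ has sum zero,
$$\int T_y^2=-\tfrac12\sum_{i\ne j}y_iy_j|X_i-X_j|.$$
The variables $y_i$, $y_j$ and $X_i-X_j$ are jointly Gaussian. Regression on $X_i-X_j$ gives

$$
E\int T_y^2=-\frac1{\sqrt{2\pi}}\sum_{i\ne j}\Big[\sigma_{ij}Ey_iy_j+\frac{E\{y_i(X_i-X_j)\}\,E\{y_j(X_i-X_j)\}}{\sigma_{ij}}\Big]. \tag{3.8}
$$

Lemma 3.3(ii) yields $|Ey_iy_j|+|Ey_iX_j|\lesssim(1+\|i-j\|)^{-d-1}$. As $H<1$, the first terms in (3.8) sum to $\lesssim n$.

If $i\in(B^\circ)^\circ$, stationarity gives $Ey_iX_i=2EU_0V_0=O(n^{-1/2})$. Therefore
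$$E\{y_i(X_i-X_j)\}\lesssim1\{i\notin(B^\circ)^\circ\}+n^{-1/2}+(1+\|i-j\|)^{-d-1}.$$
Bound each product in (3.8) by the sum of the squares of its factors, and use $\sum_{j\ne i}\sigma_{ij}^{-1}\le C\Lambda$. We obtain $E\int T_y^2\lesssim n+N^{d-1}\Lambda$.

By (3.7), the first term in (3.6) is then $\lesssim n(N^{\epsilon-\kappa}+N^{\epsilon-1}+N^{-\epsilon})$. This completes the proof. □

REMARK 3.1. The condition $Ey_iX_i\approx0$ expresses orthogonality to a change of scale, which ranks cannot detect. It is the counterpart of the condition on diagonal entries in Theorem 3.1 of Hoff, Niu and Wellner (2014).

For the last lemma we return to a general field satisfying $(\mathcal C)$.

LEMMA 3.6. *Assume $(\mathcal C)$ and $g(x)=x$. Let $B$ index the grid points of a fixed dyadic cube, and fix an integer $A>d/(1-H)$. Then $\bar\xi_{2^l}\to\mu(\alpha)$ in probability for $0\le l\le K$, and*
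$$E\Big\{\sum_lc_l(\alpha)\bar\xi_{2^l}-\mu(\alpha)\Big\}^2=O(n^{-1}+n^{-2\beta/d}).$$

PROOF. Put $h=1/N$ and $\mathcal E=\{j-kH:j,k\in\mathbf Z,\ 1\le k\le j\}$. This set is closed under addition, and its elements not exceeding $d$ have $j\le A$. Let $\mathsf R_u$ send a function $F(u)$ to $\sum_lc_l(\alpha)F(2^l)$. By (2.1), $\mathsf R_u1=1$, and $\mathsf R_uu^\theta=0$ for $\theta\in\mathcal E$ with $\theta\le d$.

Call $F$ *expandable* if, as $s\downarrow0$,
$$F(s)=b_0+\sum_{\theta\in\mathcal E,\ \theta\le d}b_\theta s^\theta+O(s^d+s^\beta).$$
Products and smooth functions of expandable functions are expandable. If $F$ is expandable, $\theta\in\mathcal E$ and $ch\le z\le1$, then

$$
\mathsf R_uF(uh)=b_0+O(h^d+h^\beta),\qquad \mathsf R_u\{(uz)^\theta F(uh)\}=O(z^d+h^\beta). \tag{3.9}
$$

Let $w(s)=\operatorname{var}\{X(se)-X(0)\}$. By $(\mathcal C)$, $w(s)/s^\alpha$ is expandable with a positive limit. The correlation of adjacent increments, $\varrho(s)=w(2s)/\{2w(s)\}-1$, is therefore expandable with limit $2^{\alpha-1}-1$. Since $E\xi_{iu}=(2/\pi)\arcsin\varrho(uh)$, (3.9) shows that the bias is $O(h^d+h^\beta)$.

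Now take sites $i,i'$ with $z=1/\|i-i'\|$ sufficiently small. Let $\Theta$ be the $2\times2$ matrix of correlations between the increments in $\xi_{iu}$ and those in $\xi_{i'v}$. We have $|\partial^j\gamma(t)|\le C\|t\|^{\alpha-|j|}$ for $2\le|j|\le d+2$. Taylor expansion of $\gamma$ about $h(i-i')$ shows that each entry of $\Theta$ has the form

$$
\frac{(uh)^H(vh)^H}{\{w(uh)w(vh)\}^{1/2}}\sum_{\substack{j,j'\ge1\\ j+j'\le d+1}}b_{jj'}(uz)^{j-H}(vz)^{j'-H}+O(z^{d+2-\alpha}). \tag{3.10}
$$

Here the $b_{jj'}$ are uniformly bounded and do not depend on $u,v$. In particular, $\Theta=O(z^{2-\alpha})$.

The covariance of $\xi_{iu}$ and $\xi_{i'v}$ is a smooth function of $\varrho(uh)$, $\varrho(vh)$ and $\Theta$, and it vanishes at $\Theta=0$. It is thus $O(z^{2-\alpha})$, which proves the first assertion.

Differentiating a Gaussian density in an off-diagonal covariance is the same as differentiating it once in each of the two corresponding variables. Hence every Taylor coefficient at $\Theta=0$ is a smooth function of $\varrho(uh)$ times a smooth function of $\varrho(vh)$. Expand to a sufficiently high fixed order and insert (3.10). Up to $O(z^{d+2-\alpha})$, the covariance is a finite sum of terms
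$$b\,(uz)^{\theta_1}F_1(uh)\,(vz)^{\theta_2}F_2(vh).$$
In each term $\theta_1,\theta_2\in\mathcal E$, the functions $F_1,F_2$ are expandable, and $b$ is bounded and free of $u,v$. By (3.9),
$$\mathsf R_u\mathsf R_v\operatorname{cov}(\xi_{iu},\xi_{i'v})=O(z^{2d}+z^{d+2-\alpha}+h^{2\beta}).$$
The first two terms are summable over $i-i'\in\mathbf Z^d$, and the finitely many remaining lags have bounded covariances. The variance is therefore $O(h^d+h^{2\beta})$. □

## 4. Proofs.

PROOF OF THEOREM A.

STEP 1. *A fixed cube and $g(x)=x$.* By Lemma 3.6, $a_0\to\alpha$ in probability. With probability tending to one, $A$ therefore lies in a fixed finite set of integers exceeding $d/(1-H)$, and we may treat it as fixed. Since $\sum_lc_l(a)=1$, the difference of the two sides of (2.2) is
$$G(a)=\mu(a)-\mu(\alpha)-\sum_lc_l(a)\{\bar\xi_{2^l}-\mu(\alpha)\}.$$
The last sum and its derivative tend to zero in probability, uniformly near $\alpha$. Also $\mu'(\alpha)>0$. Hence, with probability tending to one, $G$ has exactly one zero in a fixed small neighborhood of $\alpha$. This zero is $\check\alpha$, and $|\check\alpha-\alpha|\le C|G(\alpha)|$. Lemma 3.6 gives the stated rate. The $\xi_{iu}$ are invariant under strictly monotone maps, so the theorem follows under $(\mathcal G0)$.

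STEP 2. *Choice of the cube under $(\mathcal G1)$.* The variables $[X\{(i+e)/N\}-X(i/N)]^2/w(1/N)$ have mean one. Their covariance at lag $j$ is $O\{(1+\|j\|)^{2\alpha-4}\}$, so their average over any of the small cubes $b$ has variance $O(N^{-c})$. There are $O\{(\log N)^d\}$ such cubes, and all these averages therefore tend to one uniformly in probability. By the mean value theorem and uniform continuity,
$$\max_b\sup_{t\in b}\big|Q_b/w(1/N)-g'\{X(t)\}^2\big|\to0\quad\text{in probability}.$$

Almost surely, $g'\{X(t)\}\ne0$ for almost every $t$. On some dyadic cube, therefore, the maximum of $g'(X)^2$ is less than twice its minimum. It follows that the position of the selected cube in the list is bounded in probability.

For any fixed cube, the maximum of $g'(X)^2$ is almost surely positive. So the probability that this cube is selected while $g'(X)$ has a zero on it tends to zero. With probability tending to one, $g$ is thus strictly monotone on the range of $X$ over the selected cube. Step 1, applied to finitely many cubes, completes the proof. □

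PROOF OF THEOREM B.

STEP 1. *Reduction to the periodic field.* Theorem A gives $\bar\alpha-\alpha=O_p(n^{-1/2})$. Statements involving $O_p$ and $o_p$ are preserved under an equivalent change of measure. By Lemma 3.2, after absorbing $\sigma$ into $g$, we may therefore prove the expansion in (2.5) for $X=Z_\alpha$. We take $S_n=S_{\mathcal I_n}$. The limit law under the original measure is treated in Step 6.

STEP 2. *The rank score.* In this step and the next, $\ell_B$ is evaluated at the ordering $R_B$ of the Gaussian values. Let $a-\alpha=O(n^{-1/2})$ be deterministic, and work under $\mathbf P_a$. We claim that

$$
E\{\ell_B'(a)-(S_B-ES_B)\}^2\le Cn(\log N)^{-c}. \tag{4.1}
$$

Let $\hat X$ be the unitary discrete Fourier transform on $\mathbf T$. Differentiation under the integral sign gives $\ell_B'(a)=E(\Sigma\mid R_B)$, where
$$\Sigma=\tfrac12\sum_\lambda\{\partial_a\log f_a(\lambda)-k_0\}\{|\hat X(\lambda)|^2/f_a(\lambda)-1\}.$$
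Any constant $k_0$ may be used, since rescaling the field does not alter the law of $R_B$. Take $k_0=\langle\partial_\alpha\log f_\alpha\rangle$.

For an even function $k$, the sum $\sum_\lambda k|\hat X|^2/f_a$ has variance $2\sum_\lambda k^2$. Also $\sum_{i\in\mathbf T}U_i'V_i'=\sum_\lambda\psi|\hat X|^2/f_a$. By (3.2) and Lemma 3.3(i), we may thus replace $\Sigma$ by $\sum_{i\in\mathbf T}(U_i'V_i'-EU_i'V_i')$, with mean square error at most $Cn(\log N)^{-c}$.

We have $EU_i'X_j=1\{i=j\}$. For $i\notin B$, the variable $U_i'$ is therefore independent of $\{X_j:j\in B\}$. Regressing $V_i'$ on these variables shows that
$$E(U_i'V_i'\mid X_j,\ j\in B)=EU_i'V_i'.$$
Only the terms with $i\in B$ contribute to the conditional expectation. By Lemma 3.3(iii), their sum differs from $S_B-ES_B$ by a variable with mean square $\lesssim N^{d-1}$. Finally, Lemma 3.5 allows $E(S_B\mid R_B)$ to be replaced by $S_B$. This proves (4.1).

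STEP 3. *Insertion of the preliminary estimate.* The number of blocks in $\mathcal P$ grows more slowly than any power of $\log N$. So (4.1) and Lemma 3.3(i) give, under $\mathbf P_a$,

$$
\sum_{B\in\mathcal P}\big|\ell_B'(a)-S_B+|B|I(\alpha)(a-\alpha)\big|=o_p(n^{1/2}). \tag{4.2}
$$

By (3.2), the relative entropy of $\mathbf P_\alpha$ with respect to $\mathbf P_a$ is
$$\tfrac12\sum_\lambda\Big(\frac{f_\alpha}{f_a}-1-\log\frac{f_\alpha}{f_a}\Big)\le C(a-\alpha)^2\sum_\lambda(1+|\log\lambda_*|)^2\le C.$$
Every event $O$ therefore satisfies $\mathbf P_\alpha(O)\log\{1/\mathbf P_a(O)\}\le C+\log2$. Hence (4.2) also holds under $\mathbf P_\alpha$.

For each fixed $t$, only boundedly many points of $n^{-1/2}\mathbf Z$ lie within $tn^{-1/2}$ of $\alpha$. By Step 1, (4.2) remains true with $a=\bar\alpha$. From now on we work under $\mathbf P_\alpha$.

STEP 4. *The selected blocks under $(\mathcal G2)$.* Let $t_B$ be the lowest corner of $B/N$. Let $z_B$ be $r^H$ times the increment of $X$ between the two corners that define $D_B$. This variable is centered normal, with variance bounded away from 0 and $\infty$.

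Almost surely, $X$ is Hölder continuous of every order below $H$, and $g'$ is Hölder continuous on its range. Hence there is a possibly random $c>0$ such that, uniformly in $B$, the following holds. The oscillation of $g'$ over the range of $X$ on the cube spanned by $B/N$ is $O(r^{-2c})$, and $z_B=O(r^c)$. Thus
$$r^HD_B=|g'\{X(t_B)\}|\,|z_B|+O(r^{-c}).$$
If $g'$ has a zero in that range, then $r^HD_B=O(r^{-c})$.

It follows that $r^H\bar D=O_p(1)$. Let $\pi_N(x)$ be the proportion of blocks with $r^HD_B\le x$. Since $g'\{X(0)\}\ne0$ almost surely, stationarity gives
$$\lim_{x\downarrow0}\limsup_NE\pi_N(x)=0.$$
As $r^H\bar D\ge x\{1-\pi_N(x)\}$, we also have $(r^H\bar D)^{-1}=O_p(1)$.

The scaled threshold $r^H\bar D/\log r$ therefore tends to zero in probability, but more slowly than $r^{-c}$. Consequently $|\mathcal B|/|\mathcal P|\to1$ in probability. Moreover, with probability tending to one, $g$ is strictly monotone over the range of every selected block. On that event the observed $\ell_B$, $B\in\mathcal B$, agree with those in (4.2).

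Both conclusions are immediate under $(\mathcal G0)$. In either case, (2.4), (4.2) and the continuity of $I$ give

$$
\tilde\alpha-\alpha=\frac{1+o_p(1)}{nI(\alpha)}\sum_{B\in\mathcal B}S_B+o_p(n^{-1/2}). \tag{4.3}
$$

STEP 5. *The omitted blocks.* Let $\zeta$ be the sequence of independent standard normal coefficients in the Fourier series of $Z_\alpha$. For $W\subset\mathcal I_n$, write $\sum_{i\in W}U_iV_i=\zeta^TG_W\zeta$, with $G_W$ symmetric and of finite rank. By Lemma 3.3, uniformly over unions $W$ of the sets $B^\circ$, $B\in\mathcal P$, and for $W=\mathcal I_n^\circ$,

$$
\|G_W\|_{\rm op}\lesssim1,\qquad \operatorname{tr}G_W=o(n^{1/2}),\qquad 2\operatorname{tr}G_W^2=|W|I(\alpha)+o(n). \tag{4.4}
$$

Let $\Pi$ be a deterministic orthogonal projection of rank $\lesssim1$, and put $G_W^\perp=(1-\Pi)G_W(1-\Pi)$. Expanding the quadratic form gives

$$
E[\{\zeta^T(G_W-G_W^\perp)\zeta\}^2\mid\Pi\zeta]\lesssim1+\|\Pi\zeta\|^4. \tag{4.5}
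$$

The variable $\zeta^TG_W^\perp\zeta$ is independent of $\Pi\zeta$. Its mean is $o(n^{1/2})$, and its variance is at most $2\operatorname{tr}G_W^2$.

Under $(\mathcal G2)$, the family $\mathcal B$ depends on only $2r^d$ values of $X$. Choose $\Pi$ so that $\Pi\zeta$ determines those values. Let $W$ be the union of the $B^\circ$ with $B\in\mathcal P\setminus\mathcal B$. Given $\Pi\zeta$, this set is fixed, and $|W|=o_p(n)$ by Step 4. So (4.4), (4.5) and the conditional Chebyshev inequality show that
$$\sum_{B\in\mathcal P\setminus\mathcal B}S_B=o_p(n^{1/2}).$$
The difference $S_n-\sum_{B\in\mathcal P}S_B$ is a sum over a deterministic set of $\lesssim N^{d-1}$ sites. By Lemma 3.3 it is also $o_p(n^{1/2})$. Thus the sum in (4.3) equals $S_n+o_p(n^{1/2})$. Since $S_n=O_p(n^{1/2})$, the expansion in (2.5) follows.

STEP 6. *The limit law.* Diagonalize $G_W$ for $W=\mathcal I_n^\circ$. Then (4.4) and Lyapunov's theorem give
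$$n^{-1/2}S_n\xrightarrow{\mathcal D}N\{0,I(\alpha)\}.$$
Now let $\Pi$ project onto any fixed finite set of coordinates of $\zeta$. By (4.5), $n^{-1/2}S_n$ differs by $o_p(1)$ from a variable independent of those coordinates. The same limit therefore holds under any probability whose density depends on finitely many coordinates. By approximation in $L^1$, it holds under every absolutely continuous probability. Lemma 3.2 shows that this includes the original law of the field, and (2.5) is proved. □

## REFERENCES

BARDET, J.-M. and SURGAILIS, D. (2011). Measuring the roughness of random paths by increment ratios. *Bernoulli* **17** 749–780.

BARTHE, F. and CORDERO-ERAUSQUIN, D. (2013). Invariances in variance estimates. *Proc. London Math. Soc.* **106** 33–64.

BETKEN, A., BUCHSTEINER, J., DEHLING, H., MÜNKER, I., SCHNURR, A. and WOERNER, J. H. C. (2021). Ordinal patterns in long-range dependent time series. *Scand. J. Statist.* **48** 969–1000.

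BRASCAMP, H. J. and LIEB, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* **22** 366–389.

BROUSTE, A. and FUKASAWA, M. (2018). Local asymptotic normality property for fractional Gaussian noise under high-frequency observations. *Ann. Statist.* **46** 2045–2061.

CASTRUCCIO, S. (2026). Efficient estimation for Gaussian fields under infill asymptotics: a unified theory. arXiv:2612.19977.

CHAN, G. and WOOD, A. T. A. (2004). Estimation of fractal dimension for a class of non-Gaussian stationary processes and fields. *Ann. Statist.* **32** 1222–1260.

GNEITING, T., ŠEVČÍKOVÁ, H. and PERCIVAL, D. B. (2012). Estimators of fractal dimension: Assessing the roughness of time series and spatial data. *Statist. Sci.* **27** 247–277.

HALL, P. and ROY, R. (1994). On the relationship between fractal dimension and fractal index for stationary stochastic processes. *Ann. Appl. Probab.* **4** 241–253.

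HAN, X. and SCHIED, A. (2025). On the rate of convergence of estimating the Hurst parameter of rough stochastic volatility models. arXiv:2504.09276.

HOFF, P. D. (2007). Extending the rank likelihood for semiparametric copula estimation. *Ann. Appl. Statist.* **1** 265–283.

HOFF, P. D., NIU, X. and WELLNER, J. A. (2014). Information bounds for Gaussian copulas. *Bernoulli* **20** 604–622.

ISTAS, J. and LANG, G. (1997). Quadratic variations and estimation of the local Hölder index of a Gaussian process. *Ann. Inst. H. Poincaré Probab. Statist.* **33** 407–436.

KENT, J. T. and WOOD, A. T. A. (1997). Estimating the fractal dimension of a locally self-similar Gaussian process by using increments. *J. Roy. Statist. Soc. Ser. B* **59** 679–699.

KLARTAG, B. (2009). A Berry–Esseen type inequality for convex bodies with an unconditional basis. *Probab. Theory Related Fields* **145** 1–33.

NOURDIN, I., NUALART, D. and TUDOR, C. A. (2010). Central and non-central limit theorems for weighted power variations of fractional Brownian motion. *Ann. Inst. H. Poincaré Probab. Statist.* **46** 1055–1079.

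PETTITT, A. N. (1982). Inference for the linear model using a likelihood based on ranks. *J. Roy. Statist. Soc. Ser. B* **44** 234–243.

SINN, M. and KELLER, K. (2011). Estimation of ordinal pattern probabilities in Gaussian processes with stationary increments. *Comput. Statist. Data Anal.* **55** 1781–1790.
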